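\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\II}{\int_0^T\!\!\int_\Omega}

\title{A short proof of homogenization for the evolutionary incompressible
Navier--Stokes system in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lu and Yang on the evolutionary
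Navier--Stokes system in a three dimensional domain with $\e$-periodic holes of
size $\e^\alpha$. The system is unchanged in the limit if $\alpha>3$, and
Darcy's law appears if $1<\alpha<3$. All their statements on the pressure are
included. For small holes, compactness comes from testing the equation with a
time increment of the solution. For large holes, we superpose the velocities in
all the cells and magnify the sum to the scale of one hole. Darcy's law then
follows from the Riesz representation theorem. No estimates of Stokes
correctors are needed, and no result on perforated domains is quoted.
\end{abstract}

\section{Introduction}

\subsection{Background}

We are concerned with a viscous incompressible fluid which adheres to a large
number of small obstacles. Let $\Omega\subset\RR^3$ be a bounded $C^{2,\beta}$
domain, $0<\beta<1$. The model hole $T_0$ is the closure of a bounded, simply
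connected $C^{2,\beta}$ domain containing the origin. For $\alpha>1$ and small
$\e>0$, put
\[
a_\e=\e^\alpha,\qquad
\sigma_\e=\Big(\frac{\e^3}{a_\e}\Big)^{1/2}=\e^{\frac{3-\alpha}{2}},\qquad
s_\e=\min\{1,\sigma_\e\}.
\]
With $Q_k=k+(-\frac12,\frac12)^3$, the holes and the perforated domain are
\[
T_{\e,k}=\e k+a_\e T_0,\qquad
\Omega_\e=\Omega\setminus\bigcup_{k\in K_\e}T_{\e,k},\qquad
K_\e=\{k\in\mathbb{Z}^3:\ \e\overline{Q_k}\subset\Omega\}.
\]
Note that $\e\le\sigma_\e$ and that $K_\e$ has at most $|\Omega|\e^{-3}$
elements. We study the system
\begin{equation}\label{NS}
\begin{cases}
s_\e^2\,\p_t\uu_\e+\dive(\uu_\e\otimes\uu_\e)-\mu\Delta\uu_\e+\nabla p_\e=\ff_\e
 &\text{in }\Omega_\e\times(0,T),\\
\dive\uu_\e=0&\text{in }\Omega_\e\times(0,T),\\
\uu_\e=0&\text{on }\p\Omega_\e\times(0,T),\\
\uu_\e|_{t=0}=\uu^0_\e,
\end{cases}
\end{equation}
where $\mu,T>0$. For $\alpha>3$ we have $s_\e=1$, and \eqref{NS} is the usual
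Navier--Stokes system. For $1<\alpha<3$ we have $s_\e=\sigma_\e$, and it is the
time-scaled system of \cite{LY}.

For stationary flows, Darcy's law was obtained by Tartar \cite{Tartar} when
$\alpha=1$. Allaire \cite{Allaire} found the limits for $\alpha>1$: Darcy's law
below the critical value $\alpha=3$, Brinkman's law at this value, and the
original equations above it. Lu \cite{Lu} reproved these results for the Stokes
equations by means of a generalized cell problem. For evolutionary flows, the
case $\alpha=1$ is due to Mikeli\'c \cite{Mikelic}, the case $\alpha=3$ to
Feireisl, Namlyeyeva and Ne\v{c}asov\'a \cite{FNN}, and the remaining cases to
Lu and Yang \cite{LY}.

The proof in \cite{LY} quotes Allaire's restriction operator and Poincar\'e
inequality, uniform $L^q$ and negative norm bounds for a Bogovskii operator in
$\Omega_\e$, the velocity and pressure estimates for the cell problem, the limit
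theorem of \cite{Allaire91}, and a compensated compactness lemma. Later,
H\"ofer, Lu and Oschmann \cite{HLO} treated large holes without a restriction
operator, using instead Allaire's correctors, the associated pressures and two
Bogovskii type operators in $\Omega_\e$. Recent work on small holes
\cite{LPY,LQZ} also relies on a Bogovskii operator in $\Omega_\e$. These later
papers cover more general fluids, and some give rates, which we do not pursue.
Our aim is to prove the theorems of \cite{LY} directly, from textbook facts
about fixed domains.

We write $L^2_0$ for the $L^2$ functions of mean zero, $V^{1,2}$ for the
solenoidal fields in $W^{1,2}_0$, and $V^{-1,2}$ for the dual of $V^{1,2}$. The
space $W^{-1,2}(\Omega_\e)$ carries the norm dual to $\|\nabla\cdot\|_{L^2}$. We
abbreviate $L^r(0,T;Z)$ to $L^rZ$. Velocities, data and test functions on
$\Omega_\e$ are identified with their extensions by zero. The constant $C$ never
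depends on $\e$.

\begin{defn}\label{def-weak}
A weak solution of \eqref{NS} is a field
\[
\uu_\e\in L^2V^{1,2}(\Omega_\e)\cap C_{\rm weak}([0,T];L^2)\cap C([0,T];L^q)
\quad(1\le q<2),
\]
with $\p_t\uu_\e\in L^{4/3}V^{-1,2}(\Omega_\e)$, such that
\[
\II\big(-s_\e^2\uu_\e\cdot\p_t\Phi-\uu_\e\otimes\uu_\e:\nabla\Phi
+\mu\nabla\uu_\e:\nabla\Phi\big)
=\II\ff_\e\cdot\Phi+s_\e^2\int_\Omega\uu^0_\e\cdot\Phi(0)
\]
for all solenoidal $\Phi\in C_c^\infty(\Omega_\e\times[0,T);\RR^3)$. It has
finite energy if, for a.a.\ $t$,
\begin{equation}\label{energy}
\frac{s_\e^2}{2}\|\uu_\e(t)\|_{L^2}^2+\mu\int_0^t\|\nabla\uu_\e\|_{L^2}^2
\le\int_0^t\!\!\int_\Omega\ff_\e\cdot\uu_\e+\frac{s_\e^2}{2}\|\uu_\e^0\|_{L^2}^2 .
\end{equation}
\end{defn}

\subsection{Main results}

As in \cite{LY}, the data are assumed to satisfy
\begin{equation}\label{data}
\uu^0_\e\to\uu^0\ \text{ in }L^2(\Omega),\qquad
\ff_\e\to\ff\ \text{ in }L^2(\Omega\times(0,T)).
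\end{equation}

The pressure is introduced after integration in time, following
\cite{Temam,Mikelic,LY}. Put
\[
G_\e=\ff_\e+\mu\Delta\uu_\e,\qquad N_\e=-\dive(\uu_\e\otimes\uu_\e).
\]
By de Rham's theorem, a functional in $W^{-1,2}$ of a bounded Lipschitz open set
which vanishes on $V^{1,2}$ is the gradient of an $L^2$ function
\cite[Chapter I]{Temam}. Hence for each $t$ there is $P_\e(t)\in L^2(\Omega_\e)$
with
\begin{equation}\label{integrated}
s_\e^2\big(\uu_\e(t)-\uu^0_\e\big)+\nabla P_\e(t)=\int_0^t(G_\e+N_\e)\dd\tau
\qquad\text{in }W^{-1,2}(\Omega_\e).
\end{equation}
A \emph{restriction operator} is a linear map
$R_\e:W^{1,2}_0(\Omega;\RR^3)\to W^{1,2}_0(\Omega_\e;\RR^3)$ which is the
identity on $W^{1,2}_0(\Omega_\e;\RR^3)$, maps solenoidal fields to solenoidal
fields, and satisfies
\begin{equation}\label{R}
\|\nabla R_\e\varphi\|_{L^2}\le
C\big(\|\nabla\varphi\|_{L^2}+s_\e^{-1}\|\varphi\|_{L^2}\big).
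\end{equation}
We construct one in Lemma \ref{lem-R}. The results hold for every choice of
$R_\e$, in particular for Allaire's operator used in \cite{LY}. By de Rham's
theorem again, the formula
\begin{equation}\label{ext}
\langle\nabla\widetilde P_\e(t),\varphi\rangle_\Omega
=\langle\nabla P_\e(t),R_\e\varphi\rangle_{\Omega_\e},
\qquad\varphi\in W^{1,2}_0(\Omega;\RR^3),
\end{equation}
defines $\widetilde P_\e(t)\in L^2_0(\Omega)$, and
$\nabla\widetilde P_\e=\nabla P_\e$ in $\Omega_\e$. The extended pressure is
$\widetilde p_\e=\p_t\widetilde P_\e$.

Here are the two theorems of \cite{LY}. In both, $\uu_\e$ is a finite energy
weak solution of \eqref{NS}, the data satisfy \eqref{data}, and limits are taken
along a subsequence of any given sequence $\e\to0$.

\begin{theorem}\label{thm-1}
Let $\alpha>3$. Then
\begin{align*}
\uu_\e&\to\uu\quad\text{weakly(*) in }
 L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega)),\\
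\widetilde p_\e&\to p\quad\text{weakly in }W^{-1,2}(0,T;L^2_0(\Omega)),
\end{align*}
and $(\uu,p)$ is a weak solution of
\begin{equation}\label{NS-limit}
\begin{cases}
\p_t\uu+\dive(\uu\otimes\uu)-\mu\Delta\uu+\nabla p=\ff,\quad\dive\uu=0
 &\text{in }\Omega\times(0,T),\\
\uu=0&\text{on }\p\Omega\times(0,T),\\
\uu|_{t=0}=\uu^0 .
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-2}
Let $1<\alpha<3$. Then $\sigma_\e^{-2}\uu_\e\to\uu$ weakly in
$L^2(0,T;L^2(\Omega))$, and
\[
\widetilde p_\e=\widetilde p_\e^{(1)}+\sigma_\e^{1/2}\,\widetilde p_\e^{(2)}
+\sigma_\e^2\,\widetilde p_\e^{(3)},
\]
where
\begin{align*}
&\widetilde p_\e^{(1)}\to p\ \text{ weakly in }L^2(0,T;W^{1,2}(\Omega)),\\
&\widetilde p_\e^{(2)}\ \text{ is bounded in }L^{4/3}(0,T;L^2_0(\Omega)),\\
&\widetilde p_\e^{(3)}\ \text{ is bounded in }W^{-1,2}(0,T;L^2_0(\Omega)).
\end{align*}
With $\nn$ the unit normal to $\p\Omega$, the limit satisfies Darcy's law
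\begin{equation}\label{Darcy}
\begin{cases}
\mu\uu=A(\ff-\nabla p),\quad\dive\uu=0&\text{in }\Omega\times(0,T),\\
\uu\cdot\nn=0&\text{on }\p\Omega\times(0,T).
\end{cases}
\end{equation}
\end{theorem}

The permeability tensor $A$ is the positive definite matrix
\begin{equation}\label{A}
A_{i,j}=\lim_{\eta\to0}\frac1\eta\int_{Q_0}\nabla w^i_\eta:\nabla w^j_\eta
=\lim_{\eta\to0}\int_{Q_0}(w^j_\eta)_i ,
\end{equation}
where $w^i_\eta$ solves the generalized cell problem of Section \ref{sec-cell}.
The existence and positivity of this limit are due to Allaire \cite{Allaire91}.
They too will follow from our argument.

\medskip

The main simplification concerns Darcy's law. The usual test functions solve a
Stokes problem around each hole, and they have to be estimated together with
their pressures. Ours are built from an arbitrary compactly supported solenoidal
field which is constant on $T_0$. We add up the velocities in all cells, with
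the weights of a scalar test function, to get a single field around $T_0$. The
mean of this field is the velocity in Darcy's law, and the momentum equation
gives the force that it exerts on $T_0$. Lemma \ref{lem-blow} relates the two.
Three further steps replace the other tools of \cite{LY}.
\begin{itemize}
\item One inequality, \eqref{two-sided}, gives both the Poincar\'e inequality in
$\Omega_\e$ and the bound \eqref{R}.
\item A time increment of $\uu_\e$ is already an admissible test function.
Compactness for small holes therefore needs no information on the holes.
\item The pressure is split by one scalar Neumann problem in $\Omega$.
\end{itemize}

These steps have precedents. Magnifying the cell problem to the scale of the
hole is the idea of \cite{Allaire91}. Compactness at that scale underlies the
two-scale and unfolding methods for small holes \cite{CD,CDGO}, and our
superposition is an average of the unfolded velocity. Correcting the divergence
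by a fixed operator, rescaled to each hole, is in the spirit of \cite{DFL}. The
composition of $R_\e$ with the Bogovskii operator of $\Omega$ appears in
\cite{FL}. The estimate of time increments is a classical device of existence
theory, see for example \cite{Simon}. Lemma \ref{lem-split} is a form of the
uniform inf--sup condition of Mardal, Sch\"oberl and Winther \cite{MSW}.

\medskip

We use the following standard facts, besides de Rham's theorem and the usual
embedding and compactness theorems.
\begin{itemize}
\item \emph{The Sobolev--Poincar\'e inequality.} If $Q$ is a cube of any size
and $v_Q$ is the mean of $v$ on $Q$, then, with an absolute constant $C$,
\begin{equation}\label{SP}
\|v-v_Q\|_{L^6(Q)}\le C\|\nabla v\|_{L^2(Q)} .
\end{equation}
\item \emph{Hardy's inequality.} For $v\in W^{1,2}_0(\Omega)$ one has
$\|v/\operatorname{dist}(\cdot,\p\Omega)\|_{L^2}\le C\|\nabla v\|_{L^2}$.
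\item \emph{The Bogovskii operator} \cite[Theorem 10.11]{FN}. For a bounded
Lipschitz domain $D$ there is a linear map
$\calB_D:L^2_0(D)\to W^{1,2}_0(D;\RR^3)$ with
\begin{equation}\label{Bog}
\dive\calB_Dh=h,\qquad\|\nabla\calB_Dh\|_{L^2}\le C_D\|h\|_{L^2},\qquad
\|\calB_D\dive g\|_{L^2}\le C_D\|g\|_{L^2}.
\end{equation}
The last bound holds when $g$ and $\dive g$ are in $L^2(D)$ and $g\cdot\nn=0$ on
$\p D$. By rescaling, the same constant serves for all dilates of $D$.
\end{itemize}
One more classical fact about $\Omega$ is stated in Section \ref{sec-end1}. It
serves only for the time continuity of the limit solution.

\subsection{The problem around one hole}

Fix an open ball $B\supset T_0$ centered at the origin.

\begin{lemma}\label{lem-L}
There is a bounded linear map $L:W^{1,2}(T_0;\RR^3)\to W^{1,2}_0(B;\RR^3)$ such
that $L\varphi=\varphi$ on $T_0$, and $\dive L\varphi=0$ whenever $\varphi$ is
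the restriction of a solenoidal field in $W^{1,2}(B;\RR^3)$.
\end{lemma}

\begin{proof}
Let $E:W^{1,2}(T_0)\to W^{1,2}_0(B)$ be a bounded linear extension operator. Set
\[
L\varphi=E\varphi-\sum_D\calB_D\big(\dive E\varphi-(\dive E\varphi)_D\big),
\]
where $D$ runs over the finitely many components of $B\setminus T_0$ and
$(\cdot)_D$ is the mean on $D$. A solenoidal field in $B$ has zero flux through
each component of $\p T_0$. For such a field all these means vanish, so
$\dive L\varphi=0$.
\end{proof}

Consider the Hilbert space
\[
X=\{\psi\in L^6(\RR^3;\RR^3):\ \nabla\psi\in L^2,\ \dive\psi=0,\
\psi\text{ is constant on }T_0\}
\]
with norm $\|\nabla\psi\|_{L^2}$. Denote the constant value by $\psi(T_0)$, and
let $X_c$ be the subspace of compactly supported fields. For $\xi\in\RR^3$, the
field $L\xi$ belongs to $X_c$ and equals $\xi$ on $T_0$.

The subspace $X_c$ is dense in $X$. To see this, take
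$\zeta\in C_c^\infty(\{|y|<2\})$ with $\zeta=1$ for $|y|\le1$, and put
$\zeta_r=\zeta(\cdot/r)$ and $D_r=\{r<|y|<2r\}$. For $\psi\in X$ the function
$\psi\cdot\nabla\zeta_r=\dive(\zeta_r\psi)$ lies in $L^2_0(D_r)$. For large $r$,
the field $\psi_r=\zeta_r\psi-\calB_{D_r}(\psi\cdot\nabla\zeta_r)$ is in $X_c$,
and H\"older's inequality gives
\[
\|\nabla(\psi-\psi_r)\|_{L^2}\le
C\big(\|\nabla\psi\|_{L^2(|y|>r)}+\|\psi\|_{L^6(D_r)}\big)\to0 .
\]

By the Riesz representation theorem, each $b\in\RR^3$ determines a unique
$W_b\in X$ with
\begin{equation}\label{Riesz}
\int_{\RR^3}\nabla W_b:\nabla\psi=b\cdot\psi(T_0)\qquad\text{for all }\psi\in X .
\end{equation}
Define a matrix $A_0$ by $A_0b=W_b(T_0)$. Thus $A_0b$ is the velocity at which
the force $b$ translates $T_0$ through a Stokes fluid. We have
$b'\cdot A_0b=\int\nabla W_{b'}:\nabla W_b$, and the choice $\psi=Lb$ shows that
$W_b\ne0$ for $b\ne0$. Hence $A_0$ is symmetric and positive definite.

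For small $\eta>0$ let $Y_\eta=\eta^{-1}Q_0$. Suppose that
$V\in W^{1,2}(Y_\eta)$ vanishes on $T_0$ and has mean $m$ on $Y_\eta$. Then
\eqref{SP} gives
\begin{equation}\label{mean}
|T_0|^{1/6}|m|\le\|m-V\|_{L^6(Y_\eta)}\le C\|\nabla V\|_{L^2(Y_\eta)} .
\end{equation}

\begin{lemma}\label{lem-blow}
For a sequence $\eta\to0$, let $V_\eta\in W^{1,2}(Y_\eta;\RR^3)$ be solenoidal
and vanish on $T_0$, with $\|\nabla V_\eta\|_{L^2(Y_\eta)}$ bounded. Suppose
that for some $b\in\RR^3$,
\begin{equation}\label{force}
-\int_{Y_\eta}\nabla V_\eta:\nabla\psi\to b\cdot\psi(T_0)
\qquad\text{for all }\psi\in X_c .
\end{equation}
Then the mean $m_\eta$ of $V_\eta$ on $Y_\eta$ converges to $A_0b$.
\end{lemma}

\begin{proof}
By \eqref{mean}, every subsequence has a further subsequence along which
$m_\eta\to m$ and $m_\eta-V_\eta\to W$ weakly in $W^{1,2}_{\rm loc}(\RR^3)$,
with $W\in L^6(\RR^3)$ and $\nabla W\in L^2(\RR^3)$. The field $W$ is solenoidal
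and equals $m$ on $T_0$, so $W\in X$. By \eqref{force} it satisfies
\eqref{Riesz} for $\psi\in X_c$, and by density for $\psi\in X$. Therefore
$W=W_b$ and $m=A_0b$.
\end{proof}

\subsection{Generalized cell problem}\label{sec-cell}

We need the cell problem only to check that $A_0$ is the matrix \eqref{A}. Let
$Z_\eta$ be the space of periodic solenoidal fields in $W^{1,2}(Q_0;\RR^3)$
which vanish on $\eta T_0$, and let $e^1,e^2,e^3$ be the standard basis. In weak
form, the problem of \cite{Lu,LY} defines $w^i_\eta\in Z_\eta$ by
\begin{equation}\label{cell}
\int_{Q_0}\nabla w^i_\eta:\nabla z=\eta\int_{Q_0}e^i\cdot z
\qquad\text{for all }z\in Z_\eta .
\end{equation}
(The coefficient called $c_\eta^2$ there equals $\eta$ in three dimensions.)

\begin{lemma}\label{lem-cell}
The limits in \eqref{A} exist, and $A=A_0$.
\end{lemma}

\begin{proof}
The choice $z=w^j_\eta$ shows that the two expressions in \eqref{A} agree for
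each $\eta$. Put $V_\eta(y)=w^i_\eta(\eta y)$, so that
$m_\eta=\int_{Q_0}w^i_\eta$. Taking $z=w^i_\eta$ gives
$\|\nabla V_\eta\|_{L^2(Y_\eta)}^2=e^i\cdot m_\eta$. By \eqref{mean}, this norm
is bounded. For $\psi\in X_c$ and small $\eta$, taking
$z=\psi(T_0)-\psi(\cdot/\eta)$ gives
\[
-\int_{Y_\eta}\nabla V_\eta:\nabla\psi
=e^i\cdot\psi(T_0)-\eta^3\int_{\RR^3}e^i\cdot\psi .
\]
Lemma \ref{lem-blow} yields $m_\eta\to A_0e^i$.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}

Sections \ref{sec-vel}--\ref{sec-mom} hold for every $\alpha>1$ and will serve
for both theorems. We take $\e$ so small that $a_\e\overline B\subset\e Q_0$.

\subsection{Estimates of velocity}\label{sec-vel}

\begin{lemma}\label{lem-two}
For $v\in W^{1,2}(\e Q_k)$,
\begin{equation}\label{two-sided}
\Big|\,a_\e^{-1}\|v\|_{L^2(T_{\e,k})}
-|T_0|^{1/2}\sigma_\e^{-1}\|v\|_{L^2(\e Q_k)}\Big|
\le C\|\nabla v\|_{L^2(\e Q_k)} .
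\end{equation}
Consequently,
\begin{equation}\label{Poincare}
\|v\|_{L^2}\le Cs_\e\|\nabla v\|_{L^2}\qquad\text{for }v\in W^{1,2}_0(\Omega_\e).
\end{equation}
\end{lemma}

\begin{proof}
If $v$ is constant, the two terms on the left of \eqref{two-sided} are equal. If
$v$ has mean zero, each of them is at most
$C\|v\|_{L^6(\e Q_k)}\le C\|\nabla v\|_{L^2(\e Q_k)}$, by H\"older's inequality,
$\e\le\sigma_\e$ and \eqref{SP}. The triangle inequality gives the general case.

Let $v\in W^{1,2}_0(\Omega_\e)$. For $k\in K_\e$, \eqref{two-sided} reads
$\|v\|_{L^2(\e Q_k)}\le C\sigma_\e\|\nabla v\|_{L^2(\e Q_k)}$. Up to a null set,
the rest of $\Omega$ lies within distance $2\e$ of $\p\Omega$. By Hardy's
inequality, the $L^2$ norm of $v$ there is at most
$C\e\|\nabla v\|_{L^2(\Omega)}$. Summing the squares gives
$\|v\|_{L^2}\le C\sigma_\e\|\nabla v\|_{L^2}$. Together with the Poincar\'e
inequality in $\Omega$, this is \eqref{Poincare}.
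\end{proof}

By \eqref{Poincare},
$\int_\Omega\ff_\e\cdot\uu_\e\le\frac\mu2\|\nabla\uu_\e\|_{L^2}^2
+Cs_\e^2\|\ff_\e\|_{L^2}^2$. We insert this in \eqref{energy}. Using
\eqref{Poincare} again, and the interpolation inequality
$\|v\|_{L^4}^2\le C\|v\|_{L^2}^{1/2}\|\nabla v\|_{L^2}^{3/2}$, we obtain
\begin{equation}\label{est-u}
\begin{aligned}
\|\uu_\e\|_{L^\infty L^2}&\le C,&\qquad
\|\nabla\uu_\e\|_{L^2L^2}&\le Cs_\e,\\
\|\uu_\e\|_{L^2L^2}&\le Cs_\e^2,&\qquad
\|\uu_\e\otimes\uu_\e\|_{L^{4/3}L^2}&\le Cs_\e^{3/2}.
\end{aligned}
\end{equation}
By duality, \eqref{Poincare} also gives
$\|v\|_{W^{-1,2}(\Omega_\e)}\le Cs_\e\|v\|_{L^2}$. Hence, with norms taken in
$\Omega_\e$,
\begin{equation}\label{est-dual}
\|G_\e\|_{L^2W^{-1,2}}+\|\uu_\e-\uu_\e^0\|_{L^\infty W^{-1,2}}\le Cs_\e,\qquad
\|N_\e\|_{L^{4/3}W^{-1,2}}\le Cs_\e^{3/2}.
\end{equation}

\subsection{Extension of pressure}

\begin{lemma}\label{lem-R}
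A restriction operator exists.
\end{lemma}

\begin{proof}
Put $\varphi_k(y)=\varphi(\e k+a_\e y)$ for $y\in T_0$, and
\[
R_\e\varphi(x)=\varphi(x)-\sum_{k\in K_\e}(L\varphi_k)\Big(\frac{x-\e k}{a_\e}\Big).
\]
By Lemma \ref{lem-L}, this field vanishes on the holes, equals $\varphi$ if
$\varphi$ vanishes there, and is solenoidal if $\varphi$ is. The terms of the
sum have disjoint supports. The Dirichlet integral of the $k$th term is
\begin{align*}
a_\e\|\nabla L\varphi_k\|_{L^2(B)}^2
&\le C\big(\|\nabla\varphi\|_{L^2(T_{\e,k})}^2
 +a_\e^{-2}\|\varphi\|_{L^2(T_{\e,k})}^2\big)\\
&\le C\big(\|\nabla\varphi\|_{L^2(\e Q_k)}^2
 +\sigma_\e^{-2}\|\varphi\|_{L^2(\e Q_k)}^2\big),
\end{align*}
where the last step is \eqref{two-sided}. Summing over $k$ gives \eqref{R}.
\end{proof}

Now let $R_\e$ be any restriction operator. Define a linear map
$\Pi_\e:W^{-1,2}(\Omega_\e;\RR^3)\to L^2_0(\Omega)$ by
\begin{equation}\label{Pi}
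\int_\Omega(\Pi_\e G)\,h=-\langle G,R_\e\calB_\Omega h\rangle
\qquad\text{for all }h\in L^2_0(\Omega).
\end{equation}
By \eqref{R} and \eqref{Bog}, its norm is at most $Cs_\e^{-1}$. Taking
$\varphi=\calB_\Omega h$ in \eqref{ext} shows that
$\widetilde P_\e=\Pi_\e\nabla P_\e$. Thus \eqref{integrated} becomes
\begin{equation}\label{P-formula}
\widetilde P_\e(t)=\int_0^t\Pi_\e(G_\e+N_\e)\dd\tau
-s_\e^2\,\Pi_\e\big(\uu_\e(t)-\uu^0_\e\big).
\end{equation}
By \eqref{est-dual}, $\widetilde P_\e$ is bounded in $L^\infty L^2_0(\Omega)$.
Along a subsequence, therefore,
\begin{equation}\label{conv-P}
\widetilde P_\e\to P\ \text{ weakly in }L^2L^2_0(\Omega),\qquad
\widetilde p_\e\to p:=\p_tP\ \text{ weakly in }W^{-1,2}(0,T;L^2_0(\Omega)).
\end{equation}

\subsection{Momentum equations and test functions}\label{sec-mom}

Let $\Phi\in C^1([0,T];W^{1,2}_0(\Omega_\e;\RR^3))$ with $\Phi(T)=0$. We pair
\eqref{integrated} with $-\p_t\Phi$, integrate in time, and integrate by parts
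on the right. Since $\nabla P_\e=\nabla\widetilde P_\e$ in $\Omega_\e$, the
result is
\begin{equation}\label{weak}
\begin{aligned}
&\II\big(-s_\e^2\uu_\e\cdot\p_t\Phi-\uu_\e\otimes\uu_\e:\nabla\Phi
+\mu\nabla\uu_\e:\nabla\Phi+\widetilde P_\e\dive\p_t\Phi\big)\\
&\qquad=\II\ff_\e\cdot\Phi+s_\e^2\int_\Omega\uu^0_\e\cdot\Phi(0).
\end{aligned}
\end{equation}

Given $\psi\in X_c$, put $\xi=\psi(T_0)$ and
\begin{equation}\label{w}
w_\e(x)=\xi-\sum_{k\in K_\e}\psi\Big(\frac{x-\e k}{a_\e}\Big).
\end{equation}
For small $\e$ the $k$th term is supported in $\e Q_k$. Then $w_\e$ is
solenoidal and vanishes on the holes. A change of variables gives
\begin{equation}\label{est-w}
\|w_\e-\xi\|_{L^2(\Omega)}\le C(a_\e/\e)^{3/2}\to0,\qquad
\|\nabla w_\e\|_{L^2(\Omega)}\le C\sigma_\e^{-1},
\end{equation}
with $C$ depending on $\psi$. For any scalar
$\theta\in C_c^\infty(\Omega\times[0,T))$, the field $\Phi=\theta w_\e$ is
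admissible in \eqref{weak}.

\subsection{Convergence of the nonlinear convective term}

For the rest of this section $\alpha>3$, so $s_\e=1$ and $\sigma_\e\to\infty$.
By \eqref{est-u}, a subsequence of $\uu_\e$ converges weakly(*) in
$L^\infty L^2(\Omega)\cap L^2V^{1,2}(\Omega)$ to some $\uu$.

Let $0<h<T$. For a.a.\ $t\in(0,T-h)$, the increment
$z(t)=\uu_\e(t+h)-\uu_\e(t)$ lies in $V^{1,2}(\Omega_\e)$. We subtract
\eqref{integrated} at time $t$ from \eqref{integrated} at time $t+h$ and pair
with $z(t)$. The pressure drops out, and \eqref{est-dual} gives
\[
\|z(t)\|_{L^2}^2=\int_t^{t+h}\big\langle(G_\e+N_\e)(\tau),z(t)\big\rangle\dd\tau
\le Ch^{1/4}\|\nabla z(t)\|_{L^2}.
\]
Integrating in $t$ and using \eqref{est-u}, we find
\[
\int_0^{T-h}\|\uu_\e(t+h)-\uu_\e(t)\|_{L^2}^2\dd t\le Ch^{1/4}.
\]
Translations in space are controlled by the bound on $\nabla\uu_\e$, and the
ends of the time interval by the bound in $L^\infty L^2$. By the
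Kolmogorov--Riesz theorem, $\uu_\e\to\uu$ strongly in $L^2(\Omega\times(0,T))$.
Hence $\uu_\e\otimes\uu_\e\to\uu\otimes\uu$ in $L^1$, and by \eqref{est-u},
\begin{equation}\label{conv-uu}
\uu_\e\otimes\uu_\e\to\uu\otimes\uu\quad\text{weakly in }L^{4/3}L^2(\Omega).
\end{equation}

\subsection{Passing to the limit}

Let $\xi\in\RR^3$ and $\theta\in C_c^\infty(\Omega\times[0,T))$, and take
$\psi=L\xi$ in \eqref{w}. By \eqref{est-w}, $\theta w_\e\to\theta\xi$ strongly
in $C^1([0,T];W^{1,2}_0(\Omega))$. With \eqref{data}, \eqref{conv-P} and
\eqref{conv-uu}, we may pass to the limit in every term of \eqref{weak}:
\begin{equation}\label{weak-limit}
\II\big(-\uu\cdot\p_t\Phi-\uu\otimes\uu:\nabla\Phi+\mu\nabla\uu:\nabla\Phi
+P\dive\p_t\Phi\big)=\II\ff\cdot\Phi+\int_\Omega\uu^0\cdot\Phi(0).
\end{equation}
This holds for $\Phi=\theta\xi$, and by linearity for all
$\Phi\in C_c^\infty(\Omega\times[0,T);\RR^3)$.

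\subsection{End of the proof}\label{sec-end1}

Since $\uu\in L^2V^{1,2}(\Omega)$ and $p=\p_tP$, the identity \eqref{weak-limit}
is the weak form of \eqref{NS-limit}, including the initial condition. The
convergence of the pressure is \eqref{conv-P}.

The time regularity in Definition \ref{def-weak} holds for every solution of
\eqref{weak-limit} in $L^\infty L^2\cap L^2V^{1,2}$. Solenoidal test functions
give $\p_t\uu\in L^{4/3}V^{-1,2}(\Omega)$, and so
$\uu\in C_{\rm weak}([0,T];L^2)$. On a bounded $C^{1,1}$ domain, the Helmholtz
projection is bounded in $L^{3/2}$, and the Stokes operator generates a strongly
continuous semigroup on its range (see \cite{FS}). As
$\ff-\uu\cdot\nabla\uu\in L^1L^{3/2}$, Duhamel's formula, which one checks by
pairing with the Stokes eigenfunctions, gives $\uu\in C([0,T];L^{3/2})$.
Interpolation with the $L^2$ bound gives $\uu\in C([0,T];L^q)$ for $1\le q<2$.
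Theorem \ref{thm-1} is proved. \qed

\section{Proof of Theorem \ref{thm-2}}

Now $1<\alpha<3$, so $s_\e=\sigma_\e\to0$.

\subsection{Estimates of velocity}

By \eqref{est-u}, there is a subsequence along which \eqref{conv-P} holds and
\begin{equation}\label{conv-u}
\sigma_\e^{-2}\uu_\e\to\uu\quad\text{weakly in }L^2L^2(\Omega).
\end{equation}
The identity $\II\uu_\e\cdot\nabla q=0$ holds for all $q\in L^2W^{1,2}(\Omega)$
and is inherited by $\uu$. This means that $\dive\uu=0$ in $\Omega$ and
$\uu\cdot\nn=0$ on $\p\Omega$.

\subsection{Decomposition of pressure}

\begin{lemma}\label{lem-split}
There are linear maps $\Pi_\e'$ and $\Pi_\e''$, with values in $L^2_0(\Omega)$,
such that $\Pi_\e=\Pi_\e'+\Pi_\e''$ and
\[
\sigma_\e\|\Pi_\e'G\|_{W^{1,2}(\Omega)}+\|\Pi_\e''G\|_{L^2(\Omega)}
\le C\|G\|_{W^{-1,2}(\Omega_\e)} .
\]
\end{lemma}

\begin{proof}
Put $\pi=\Pi_\e G$. Let $\pi'\in W^{1,2}(\Omega)$ be the weak solution of
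\[
\pi'-\sigma_\e^2\Delta\pi'=\pi\ \text{ in }\Omega,\qquad
\nabla\pi'\cdot\nn=0\ \text{ on }\p\Omega,
\]
and let $\pi''=\pi-\pi'=-\dive(\sigma_\e^2\nabla\pi')$. Both functions have mean
zero and depend linearly on $G$. By \eqref{Bog},
\[
\|\nabla\calB_\Omega\pi''\|_{L^2}\le C\|\pi''\|_{L^2},\qquad
\|\calB_\Omega\pi''\|_{L^2}\le C\sigma_\e^2\|\nabla\pi'\|_{L^2}.
\]
We take $h=\pi''$ in \eqref{Pi} and use \eqref{R}:
\[
\sigma_\e^2\|\nabla\pi'\|_{L^2}^2+\|\pi''\|_{L^2}^2=\int_\Omega\pi\,\pi''
\le C\|G\|_{W^{-1,2}(\Omega_\e)}
\big(\|\pi''\|_{L^2}+\sigma_\e\|\nabla\pi'\|_{L^2}\big).
\]
As $\pi'$ has mean zero, the lemma holds with $\Pi_\e'G=\pi'$ and
$\Pi_\e''G=\pi''$.
\end{proof}

Differentiating \eqref{P-formula} in time gives the decomposition in Theorem
\ref{thm-2}, with
\[
\widetilde p_\e^{(1)}=\Pi_\e'G_\e,\qquad
\widetilde p_\e^{(2)}=\sigma_\e^{-1/2}\big(\Pi_\e''G_\e+\Pi_\e N_\e\big),\qquad
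\widetilde p_\e^{(3)}=-\p_t\Pi_\e(\uu_\e-\uu_\e^0).
\]
By \eqref{est-dual}, Lemma \ref{lem-split} and $\|\Pi_\e\|\le C\sigma_\e^{-1}$,
these are bounded in $L^2W^{1,2}(\Omega)$, $L^{4/3}L^2_0(\Omega)$ and
$W^{-1,2}(0,T;L^2_0(\Omega))$ respectively. In particular,
$\widetilde p_\e-\widetilde p_\e^{(1)}\to0$ in the sense of distributions. By
\eqref{conv-P}, it follows that $\widetilde p_\e^{(1)}\to p$ weakly in
$L^2W^{1,2}(\Omega)$.

\subsection{Passing to the limit}

\begin{proposition}\label{prop-Darcy}
For every scalar $\theta\in C_c^\infty(\Omega\times(0,T))$,
\[
\II\theta\uu=A_0b,\qquad\text{where}\quad b=\frac1\mu\II\theta(\ff-\nabla p).
\]
\end{proposition}

\begin{proof}
Let $\eta=a_\e/\e$, which tends to zero. We superpose the cells by setting
\[
V_\eta(y)=a_\e\sum_{k\in K_\e}\int_0^T\theta(\e k,t)\,\uu_\e(\e k+a_\e y,t)\dd t,
\qquad y\in Y_\eta ,
\]
and we apply Lemma \ref{lem-blow}. The weights do not depend on $y$, so $V_\eta$
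is solenoidal. It vanishes on $T_0$. By scaling, the Cauchy--Schwarz inequality
and \eqref{est-u},
\[
\|\nabla V_\eta\|_{L^2(Y_\eta)}
\le Ca_\e^{1/2}\sum_{k\in K_\e}\int_0^T\|\nabla\uu_\e\|_{L^2(\e Q_k)}\dd t
\le C\sigma_\e^{-1}\|\nabla\uu_\e\|_{L^2L^2}\le C .
\]

Let $\theta_\e(x,t)=\theta(\e k,t)$ for $x\in\e Q_k$, $k\in K_\e$, and
$\theta_\e=0$ elsewhere. Then $\|\theta_\e-\theta\|_{L^\infty}\le C\e$. Since
$a_\e\e^{-3}=\sigma_\e^{-2}$, it follows from \eqref{conv-u} that the mean of
$V_\eta$ satisfies
\begin{equation}\label{m}
m_\eta=\II\theta_\e\,\sigma_\e^{-2}\uu_\e\ \longrightarrow\ \II\theta\uu .
\end{equation}

It remains to verify \eqref{force}. Let $\psi\in X_c$ and $\xi=\psi(T_0)$, and
define $w_\e$ by \eqref{w}. The change of variables $x=\e k+a_\e y$ in each cell
gives
\begin{equation}\label{viscous}
-\int_{Y_\eta}\nabla V_\eta:\nabla\psi=\II\theta_\e\nabla\uu_\e:\nabla w_\e
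=\II\nabla\uu_\e:\nabla(\theta w_\e)+O(\e+\sigma_\e).
\end{equation}
For the last step we used $\|\nabla\uu_\e\|_{L^2L^2}\le C\sigma_\e$ and the bound
\[
\|\nabla(\theta w_\e)-\theta_\e\nabla w_\e\|_{L^\infty L^2}
\le C(1+\e\sigma_\e^{-1}),
\]
which follows from \eqref{est-w}.

Now take $\Phi=\theta w_\e$ in \eqref{weak}. The initial term is zero. By
\eqref{est-u} and \eqref{est-w}, the term with $\uu_\e\cdot\p_t\Phi$ is
$O(\sigma_\e^4)$, and the convective term is
$O(\sigma_\e^{3/2}\sigma_\e^{-1})=O(\sigma_\e^{1/2})$. Since $w_\e\to\xi$ in
$L^2$, the force term tends to $\II\theta\,\ff\cdot\xi$. Since also
$\dive w_\e=0$, \eqref{conv-P} shows that the pressure term satisfies
\[
\II\widetilde P_\e\,w_\e\cdot\nabla\p_t\theta\ \longrightarrow\
\II P\,\xi\cdot\nabla\p_t\theta=\II\theta\,\nabla p\cdot\xi .
\]
Only the viscous term is left, and we conclude that
$\II\nabla\uu_\e:\nabla(\theta w_\e)\to b\cdot\xi$. By \eqref{viscous}, this is
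\eqref{force}. Lemma \ref{lem-blow} gives $m_\eta\to A_0b$, and \eqref{m}
finishes the proof.
\end{proof}

\subsection{End of the proof}

The function $\theta$ in Proposition \ref{prop-Darcy} is arbitrary, and $A_0=A$
by Lemma \ref{lem-cell}. Hence $\mu\uu=A(\ff-\nabla p)$ almost everywhere in
$\Omega\times(0,T)$. The other two relations in \eqref{Darcy}, and the
assertions on $\uu_\e$ and $\widetilde p_\e$, were established above. Theorem
\ref{thm-2} is proved. \qed

\end{document}
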